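\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand*{\N}{\mathbb{N}}
\newcommand*{\hypo}{\mathsf{hypo}}
\newcommand*{\stal}{\mathsf{stal}}
\newcommand*{\taig}{\mathsf{taig}}
\newcommand*{\sylv}{\mathsf{sylv}}
\newcommand*{\baxt}{\mathsf{baxt}}
\newcommand*{\rps}{\mathsf{rPS}}
\newcommand*{\UT}{\mathrm{UT}}
\newcommand*{\tab}{\mathrm{P}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\begin{document}

\title{Representations of Plactic-like Monoids by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, uniform proof of the theorem of Cain, Johnson, Kambites and Malheiro that the finite-rank hypoplactic, stalactic, taiga, sylvester, Baxter and right patience sorting monoids have faithful upper triangular representations over every commutative semiring with an element of infinite multiplicative order. All the representations come from one lemma, applied directly to the insertion algorithms, and those of the taiga and right patience sorting monoids are smaller than before. We also recover the description of the varieties generated by the hypoplactic, stalactic and taiga monoids.
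\end{abstract}

\maketitle

\section{Introduction}

Schensted's insertion algorithm turns words into Young tableaux, and identifying words with the same tableau gives the plactic monoid. Johnson and Kambites \cite{JK} represented each plactic monoid of finite rank faithfully by upper triangular tropical matrices, and deduced that it satisfies a non-trivial identity.

Other insertion algorithms give other, `plactic-like', monoids. Quasi-ribbon tableaux give the hypoplactic monoids \cite{KT,Nov}, and stalactic tableaux the stalactic monoids \cite{HNT08,Pri}. Various kinds of binary search tree give the sylvester, $\#$-sylvester, taiga and Baxter monoids \cite{HNT05,Pri,Gir}, and patience sorting gives the right patience sorting monoids \cite{CMS}. The main results of Cain, Johnson, Kambites and Malheiro \cite{CJKM} on these monoids are contained in the following statement. Here $\mathcal H$ and $\mathcal F$ are monoids with five and three elements, defined in Sections~\ref{sec:hypo} and~\ref{sec:stal}.

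\begin{theorem}\label{thm:main}
Suppose that $S$ is a commutative semiring with $0$ and $1$ in which some element has infinite multiplicative order, and let $n\geq1$.
\begin{enumerate}
\item The monoids $\hypo_n$, $\stal_n$, $\taig_n$, $\sylv_n$ and $\sylv^{\#}_n$ embed in $\UT_{n^2}(S)$, and $\baxt_n$ embeds in $\UT_{2n^2-n}(S)$. These embeddings are block-diagonal, with blocks of size at most $2$.
\item The monoid $\rps_n$ embeds in $\UT_{(n-1)2^n+1}(S)$.
\item For $n\geq2$, the monoid $\hypo_n$ generates the same variety as $\N_0\times\mathcal H$, while $\stal_n$ and $\taig_n$ each generate the same variety as $\N_0\times\mathcal F$. Both varieties are properly contained in the one generated by the plactic monoid of rank $2$.
\end{enumerate}
\end{theorem}

The sizes obtained in \cite{CJKM} are the same except in two cases: $3n^2-2n$, with blocks of size up to $3$, for $\taig_n$, and $2^{n-1}(n^2+n)$ for $\rps_n$. Those sizes follow from ours by adding identity blocks. Later work has produced representations of some plactic-like monoids with involution \cite{HZLZ,HZL}.

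The proof in \cite{CJKM} checks separately for each family that its matrices respect the congruence. It imports Novelli's description of hypoplactic classes \cite{Nov}, and the embedding of $\sylv_n$ in a power of $\sylv_2$ due to Cain, Malheiro and Ribeiro \cite{CMR}. For the taiga monoid it carries out a case analysis in a further monoid of $3\times3$ matrices, and for part (3) it uses results on the identities of tropical matrices and of the bicyclic monoid.

Our proof uses only the definitions of the monoids. Each tableau is determined by features that are fixed at the moment a letter is inserted, and each feature can be recorded by an automaton that never returns to a state it has left. Lemma~\ref{lem:counter} turns any such automaton into a triangular representation. The four tree monoids are treated together, by cutting a tree into its left branches and counting the letters on each (Lemma~\ref{lem:branch}). In this form the taiga representation is the sylvester representation with $0$ substituted for a parameter in the $2\times2$ blocks.

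Several ingredients come from earlier work. The passage from weighted automata to matrices is classical \cite{BR}. The idea of counting letters in columns while following the bottom row is taken from the treatment of $\rps_n$ in \cite[Section~7]{CJKM}; we show that the same method covers every family. Our $2\times2$ blocks in the hypoplactic, stalactic and sylvester cases are those of \cite{CJKM}. Propositions~\ref{prop:hypo} and~\ref{prop:stal} are known \cite{Nov,CJKM}, and the sylvester half of Proposition~\ref{prop:tree} is a variant of the description by `right precedences' in \cite{CMR}; we prove all three directly. Cutting a tree into branches underlies the classical correspondence between binary trees and forests \cite[\S~2.3.2]{Knu}.

Section~\ref{sec:prelim} sets up the general construction. Sections~\ref{sec:hypo}--\ref{sec:rps} apply it in turn to quasi-ribbon tableaux, stalactic tableaux, binary search trees and patience sorting tableaux, and together prove Theorem~\ref{thm:main}. A final subsection, which is not needed for the proof, shows that the exponential size in part (2) is unavoidable. We do not revisit the further results on identities in \cite{CJKM}.

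\section{Preliminaries}\label{sec:prelim}

\subsection{Words}

Let $\N_0$ be the additive monoid of non-negative integers, and put $[n]=\{1,\dots,n\}$ and $[i,j)=\{i,\dots,j-1\}$. The \emph{content} of a word $w\in[n]^*$ lists the number $|w|_a$ of occurrences of each letter $a$, and its \emph{support} is the set of letters that occur. For a set $X$ of letters and a letter $j\notin X$, let $d(X,j;w)$ be the number of occurrences of $j$ in the longest suffix of $w$ that has no letter from $X$.

Each algorithm below builds an object $\tab(w)$ by inserting the letters of $w$, in a specified direction, into an empty object. In each case the relation $u\equiv v$ defined by $\tab(u)=\tab(v)$ is a congruence on $[n]^*$ \cite{Nov,Pri,HNT05,Gir,CMS}, and the monoid of rank $n$ is by definition $M=[n]^*/{\equiv}$.

An \emph{invariant} of $M$ is a function on $[n]^*$ that is constant on each class. The content is always an invariant. A family of invariants is \emph{complete} if it distinguishes any two classes.

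\subsection{Matrix representations over semirings}

Fix $S$ as in Theorem~\ref{thm:main}, and $\alpha\in S$ whose powers $1,\alpha,\alpha^2,\dots$ are distinct. Then $0\neq1$ in $S$, and we put $0^0=1$. The monoid of upper triangular $m\times m$ matrices over $S$ is denoted by $\UT_m(S)$.

A \emph{counter} for $M$ is an automaton of the following kind, which reads words in a fixed direction. It has a finite linearly ordered set of states and an initial state $s$. To each state $q$ and letter $a$ it assigns a next state $q\cdot a\geq q$ and a \emph{weight} $\gamma(q,a)\in S$. We write $q\cdot w$ for the state reached by reading $w$ from $q$, and $\gamma(q,w)$ for the product of the weights met on the way. The \emph{value} of $w$ is $\gamma(s,w)$. We require that:
\begin{itemize}
\item[(C1)] every state is reached from $s$ by a word of value $1$;
\item[(C2)] the state $s\cdot w$ and the value of $w$ are invariants of $M$.
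\end{itemize}

\begin{lemma}\label{lem:counter}
A counter with $m$ states gives a homomorphism $\rho:M\to\UT_m(S)$ such that $\rho(w)$ determines the value of $w$. Hence, if the values of finitely many counters form a complete family of invariants, then $M$ has a faithful block-diagonal upper triangular representation with one block for each counter.
\end{lemma}

\begin{proof}
Suppose that the counter reads from left to right. Let $\rho(w)$ have entry $\gamma(q,w)$ in position $(q,q\cdot w)$ for each state $q$, and zeros elsewhere. This matrix is upper triangular, and the sum of its row $s$ is the value of $w$. Since $\gamma(q,uv)=\gamma(q,u)\gamma(q\cdot u,v)$, the map $\rho$ is a homomorphism on $[n]^*$. Given $q$, choose a word $t$ of value $1$ with $s\cdot t=q$. Then
\[
q\cdot w=s\cdot tw\qquad\text{and}\qquad\gamma(q,w)=\gamma(s,tw).
\]
As $\equiv$ is a congruence, (C2) shows that these depend only on the class of $w$. So $\rho$ factors through $M$.

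For a counter reading from right to left, the same argument gives an anti-homomorphism. Compose it with reflection in the anti-diagonal, which is an anti-automorphism of $\UT_m(S)$.
\end{proof}

For each letter $a$, the one-state counter that gives weight $\alpha$ to $a$ and weight $1$ to the other letters has value $\alpha^{|w|_a}$. We call these the $n$ \emph{content counters}. To describe counters with two states, put
\[
E=\begin{bmatrix}1&0\\0&1\end{bmatrix},\qquad I=\begin{bmatrix}1&1\\0&0\end{bmatrix}.
\]

\begin{lemma}\label{lem:two}
Let $X\subseteq[n]$ be non-empty, $j\in[n]\setminus X$ and $\beta\in S$. If $\beta^{d(X,j;w)}$ is an invariant of $M$, then it is the value of a two-state counter. The associated homomorphism sends the letters of $X$ to $I$, the letter $j$ to $\diag(1,\beta)$, and the other letters to $E$.
\end{lemma}

\begin{proof}
Read from right to left, passing from the first state to the second on meeting a letter of $X$. Give weight $\beta$ to each $j$ read in the first state, and weight $1$ to every other step. The state reached depends only on the support, and any letter of $X$ reaches the second state with value $1$. The matrices are those constructed in Lemma~\ref{lem:counter}.
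\end{proof}

\subsection{Identities}\label{subsec:identities}

Write $\Var(K)$ for the variety generated by a monoid $K$.

\begin{lemma}\label{lem:var}
If $M$ embeds in a product of copies of $\N_0$ and $K$, and maps onto $K$, then $\Var(M)=\Var(\N_0\times K)$.
\end{lemma}

\begin{proof}
The embedding gives one inclusion. The other holds because $M$ maps onto $K$ and, by word length, onto $\N_0$.
\end{proof}

The infinite-rank monoid of each family is the union of those of finite rank, and so satisfies exactly their common identities. Our descriptions of varieties therefore apply to it as well.

The plactic monoid of rank $2$ is $\mathcal P=\langle a,b\mid aba=baa,\ bab=bba\rangle$. Its relations say that $ba$ is central, so it maps onto the bicyclic monoid $\mathcal B=\langle a,b\mid ba=1\rangle$, whose elements are uniquely of the form $a^pb^q$. Every element of $\mathcal P$ can be written as $(ba)^ka^pb^q$, and is thus determined by its length and its image in $\mathcal B$. Since $\N_0$ embeds in $\mathcal B$, we recover the known fact that $\mathcal P$ and $\mathcal B$ generate the same variety (see \cite{DJK,JK}). We call it $\mathbf B$.

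The identities $xyxy=yxyx$ and $xyx=yxx$, which appear in this setting in \cite{CM}, hold in $\N_0$. Both fail in $\mathcal B$, where $abab=ab\neq1=baba$ and $bab=b\neq abb$.

\section{Hypoplactic monoid}\label{sec:hypo}

\subsection{The hypoplactic monoid}

A \emph{quasi-ribbon tableau} is a sequence of cells with weakly increasing entries, in which consecutive cells are linked either horizontally or vertically. Links between equal entries are horizontal.

\begin{algorithm}
To insert $a$, place a new cell $a$ after all entries at most $a$ and before all greater entries. Link it horizontally to its predecessor and vertically to its successor, where these exist. Other consecutive cells keep their links.
\end{algorithm}

Inserting words from left to right defines $\hypo_n$.

\subsection{Constructing a faithful representation}

For $i<j$, put $h_{ij}(w)=1$ if $w$ has no letter strictly between $i$ and $j$, and no $j$ to the left of an $i$. Otherwise put $h_{ij}(w)=0$.

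\begin{proposition}\label{prop:hypo}
The content and the functions $h_{ij}$ form a complete family of invariants of $\hypo_n$.
\end{proposition}

\begin{proof}
The content determines the sequence of entries. The only remaining information in the tableau is the link from the last cell $i$ to the first cell $j$, for each pair $i<j$ of consecutive elements of the support. Equal entries lie in order of insertion, so these cells come from the last $i$ and the first $j$ of $w$. Their link was made when the later of the two was inserted: it is horizontal if that was $j$, and vertical if it was $i$. Thus it is horizontal exactly when $h_{ij}(w)=1$. For all other pairs $i<j$, the support determines $h_{ij}(w)$.
\end{proof}

Let $J=\diag(0,1)$. Since $I^2=I$, $J^2=J$ and $JI=0$, the matrices $I$ and $J$ generate the monoid $\mathcal H=\{E,I,J,IJ,0\}$.

\begin{theorem}\label{thm:hypo}
The monoid $\hypo_n$ embeds in $\N_0^n\times\mathcal H^{\binom n2}$, and in $\UT_{n^2}(S)$ with blocks of size at most $2$.
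\end{theorem}

\begin{proof}
For $i<j$, read from right to left, passing from the first of two states to the second on meeting $i$. Give weight $0$ to the letters strictly between $i$ and $j$ and to each $j$ read in the second state, and weight $1$ to every other step. The value is $h_{ij}$, the state depends only on the support, and the word $i$ has value $1$. So this is a counter. Its homomorphism sends $i$ to $I$, $j$ to $J$ and the other letters to $0$ or $E$, and hence has image $\mathcal H$. Apply Lemma~\ref{lem:counter} to these counters and the content counters. The total size is $n+2\binom n2=n^2$.
\end{proof}

\subsection{Variety generated by the hypoplactic monoid}

\begin{corollary}
For $n\geq2$ we have $\Var(\hypo_n)=\Var(\N_0\times\mathcal H)\subsetneq\mathbf B$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:var} gives the equality. Since $JI=0$ is central, $a\mapsto I$, $b\mapsto J$ maps $\mathcal P$ onto $\mathcal H$, which gives the inclusion. It is proper because $\mathcal H$ satisfies $xyxy=yxyx$. Indeed, this is clear unless $x$, $y$ and $E$ are distinct, and then $xy$ and $yx$ have zero diagonal and so square to $0$.
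\end{proof}

\section{Stalactic monoid}\label{sec:stal}

\subsection{The stalactic monoid}

A \emph{stalactic tableau} is a sequence of non-empty columns, each consisting of copies of one letter, with different letters in different columns.

\begin{algorithm}
To insert $a$, add it to the column containing $a$. If there is no such column, start one at the left.
\end{algorithm}

Inserting words from right to left defines $\stal_n$.

\subsection{Constructing a faithful representation}

\begin{proposition}\label{prop:stal}
The content and the functions $0^{d(\{i\},j;w)}$, for $i<j$, form a complete family of invariants of $\stal_n$.
\end{proposition}

\begin{proof}
A tableau is determined by its content and the order of its columns. If $i$ and $j$ both occur in $w$, then $d(\{i\},j;w)>0$ exactly when the column of $j$ was started first, that is, when it lies to the right of the column of $i$. Otherwise $d(\{i\},j;w)=|w|_j$.
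\end{proof}

Let $D=\diag(1,0)$. Since $xy=y$ for $x,y\in\{I,D\}$, these matrices generate the \emph{flip-flop monoid} $\mathcal F=\{E,I,D\}$.

\begin{theorem}\label{thm:stal}
The monoid $\stal_n$ embeds in $\N_0^n\times\mathcal F^{\binom n2}$, and in $\UT_{n^2}(S)$ with blocks of size at most $2$.
\end{theorem}

\begin{proof}
For $i<j$, Lemma~\ref{lem:two} with $X=\{i\}$ and $\beta=0$ gives a counter whose homomorphism has image $\mathcal F$. Add the content counters and apply Lemma~\ref{lem:counter}.
\end{proof}

\subsection{Variety generated by the stalactic monoid}

\begin{corollary}\label{cor:stal}
For $n\geq2$ we have $\Var(\stal_n)=\Var(\N_0\times\mathcal F)\subsetneq\mathbf B$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:var} gives the equality. For $p,q\geq1$ and $e,f\in\{0,1\}$, we have $a^pb^e\cdot a^qb^f=a^{p+q-e}b^f$ in $\mathcal B$. So these elements, together with $1$, form a submonoid, which maps onto $\mathcal F$ by $1\mapsto E$, $a^p\mapsto I$, $a^pb\mapsto D$. This gives the inclusion. It is proper because $\mathcal F$ satisfies $xyx=yxx$: both sides equal $y$ if $x=E$, and $x$ otherwise.
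\end{proof}

\section{Sylvester, taiga and Baxter monoids}\label{sec:tree}

\subsection{The monoids}

In a \emph{right strict binary search tree}, a vertex labelled $x$ has only labels at most $x$ in its left subtree, and only labels greater than $x$ in its right subtree.

\begin{algorithm}\label{alg:tree}
To insert $a$, search downwards from the root, turning left at a vertex labelled $x$ if $a\leq x$ and right if $a>x$. Create a vertex labelled $a$ at the first vacant position.
\end{algorithm}

Inserting words from right to left defines $\sylv_n$. The monoid $\taig_n$ is defined in the same way, except that only the first copy of a letter to be inserted creates a vertex, and that vertex records the multiplicity of the letter.

For $\sylv^{\#}_n$, words are inserted from left to right, and the search turns left if $a<x$ and right if $a\geq x$. The congruence defining $\baxt_n$ is the intersection of those defining $\sylv_n$ and $\sylv^{\#}_n$.

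\subsection{Constructing faithful representations}

Deleting every edge that leads to a right child cuts a right strict binary search tree into paths, which we call \emph{branches}. Labels decrease weakly down each branch. Give the branch containing the root the \emph{index} $0$, and give a branch starting at the right child of a vertex labelled $k$ the index $k$. Every label on a branch exceeds its index. For example, the sylvester tree of $3241342$ has branches $(2,1)$, $(2)$, $(4,3,3)$ and $(4)$, with indices $0$, $1$, $2$ and $3$.

\begin{lemma}\label{lem:branch}
Let $T$ be a right strict binary search tree.
\begin{enumerate}
\item $T$ is determined by the number of vertices with each label and each branch index.
\item When Algorithm~\ref{alg:tree} inserts $a$ into $T$, the branch index of the new vertex is the greatest label of $T$ less than $a$, or $0$ if there is none.
\end{enumerate}
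\end{lemma}

\begin{proof}
(1) Equal labels cannot lie on opposite sides of a vertex. So, of two vertices labelled $k$, one lies in the left subtree of the other, and therefore has no right child. Thus there is at most one branch of index $k\geq1$, and it hangs from the highest vertex labelled $k$. All vertices labelled $k$ lie on branches of smaller index. Hence we can rebuild $T$ by sorting each branch and attaching the branches in increasing order of index.

(2) Labels less than $a$ occur only at the vertices where the search turns right, and in their left subtrees. The labels at these turns increase, so the last one is the greatest label less than $a$. It is also the branch index of the new vertex. If there is no right turn, that index is $0$.
\end{proof}

For $i<j$, put $d_{ij}(w)=d([i,j),j;w)$.

\begin{proposition}\label{prop:tree}
The content and the functions $\beta^{d_{ij}(w)}$, for $i<j$, form a complete family of invariants of $\sylv_n$ when $\beta=\alpha$, and of $\taig_n$ when $\beta=0$.
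\end{proposition}

\begin{proof}
The branch index of a vertex never changes. By Lemma~\ref{lem:branch}(2), a vertex labelled $j$ has branch index less than $i$ exactly when it was created before any letter of $[i,j)$ was inserted. The number of such vertices is therefore $d_{ij}(w)$ in the sylvester tree and $\min(d_{ij}(w),1)$ in the taiga tree. In each case this number determines, and is determined by, $\beta^{d_{ij}(w)}$. So the latter is an invariant.

Conversely, all vertices labelled $j$ have branch index less than $j$, and the content gives their total number. Taking successive differences in $i$ gives the number with each index, and Lemma~\ref{lem:branch}(1) recovers the tree. In the taiga case the content also gives the multiplicities.
\end{proof}

\begin{theorem}\label{thm:tree}
The monoids $\sylv_n$, $\sylv^{\#}_n$ and $\taig_n$ embed in $\UT_{n^2}(S)$, and $\baxt_n$ embeds in $\UT_{2n^2-n}(S)$, all with blocks of size at most $2$. Moreover, $\taig_n$ embeds in $\N_0^n\times\mathcal F^{\binom n2}$.
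\end{theorem}

\begin{proof}
For $\sylv_n$ and $\taig_n$, use Lemma~\ref{lem:two} with $X=[i,j)$ and $\beta$ as in Proposition~\ref{prop:tree}, add the content counters, and apply Lemma~\ref{lem:counter}. When $\beta=0$, each $2\times2$ block has image $\mathcal F$.

Let $w^{\#}$ be obtained by reversing $w$ and replacing each letter $a$ by $n+1-a$. The $\#$-sylvester tree of $w$ is the mirror image of the sylvester tree of $w^{\#}$, relabelled in the same way. So running the two-state sylvester counters on $w^{\#}$ gives $\binom n2$ counters for $\sylv^{\#}_n$, which read $w$ from left to right. Their values and the content form a complete family.

Finally, every counter for $\sylv_n$ or $\sylv^{\#}_n$ is a counter for $\baxt_n$. The two sets of two-state counters and one set of content counters give a complete family, with $n+4\binom n2=2n^2-n$ states in all.
\end{proof}

\subsection{Variety generated by the taiga monoid}

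\begin{corollary}
For $n\geq2$ we have $\Var(\taig_n)=\Var(\N_0\times\mathcal F)\subsetneq\mathbf B$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:var} to the embedding just constructed, and use Corollary~\ref{cor:stal}.
\end{proof}

\section{Right patience sorting monoid}\label{sec:rps}

\subsection{The right patience sorting monoid}

An \emph{rPS-tableau} is a sequence of non-empty columns, each weakly decreasing from top to bottom, whose bottom entries increase strictly from left to right.

\begin{algorithm}
To insert $a$, put it at the bottom of the leftmost column whose bottom entry is at least $a$. If there is no such column, start one at the right.
\end{algorithm}

Inserting words from left to right defines $\rps_n$.

\subsection{Constructing a faithful representation}

Fix $x\in[n]$, and let $q_x(w)\subseteq[x-1]$ be the set of bottom entries of $\tab(w)$ that are less than $x$. For $q\subseteq[x-1]$ and $a<x$, let $q\cdot a$ be obtained from $q$ by replacing its least element $b\geq a$ with $a$, or by adjoining $a$ if there is no such $b$. For $a\geq x$, put $q\cdot a=q$.

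\begin{lemma}\label{lem:rps}
We have $q_x(wa)=q_x(w)\cdot a$. A letter $x$ inserted into $\tab(w)$ goes to column $|q_x(w)|+1$.
\end{lemma}

\begin{proof}
In the bottom row, inserting $a$ replaces the least entry $b\geq a$ with $a$, or adjoins $a$ if there is no such $b$. Restricting to entries less than $x$ gives the first claim. For the second, $x$ passes exactly those columns whose bottom entries are less than $x$.
\end{proof}

\begin{theorem}\label{thm:rps}
The monoid $\rps_n$ embeds in $\UT_{(n-1)2^n+1}(S)$.
\end{theorem}

\begin{proof}
Let $c_{xy}(w)$ be the number of entries $x$ in column $y$ of $\tab(w)$. By Lemma~\ref{lem:rps} it is zero for $y>x$. Since columns are sorted, the functions $c_{xy}$ with $1\leq y\leq x\leq n$ form a complete family of invariants.

For such $x$ and $y$, take the subsets of $[x-1]$ as states, with initial state $\emptyset$ and the transitions above, reading from left to right. Order the states by $\sum_{b\in q}(x-b)$, breaking ties arbitrarily; every change of state increases this sum. Give weight $\alpha$ to each $x$ read in a state of size $y-1$, and weight $1$ to every other step. Entries never change column, so by Lemma~\ref{lem:rps} a word $w$ reaches $q_x(w)$ with value $\alpha^{c_{xy}(w)}$. This gives (C2). Reading the elements of $q$ in increasing order reaches $q$ with value $1$, which gives (C1). Lemma~\ref{lem:counter} now yields a faithful representation of size $\sum_{x=1}^n x2^{x-1}=(n-1)2^n+1$.
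\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{The size of the representation}

The possibility of an asymptotically much smaller representation of $\rps_n$ is raised in \cite[Section~7.3]{CJKM}. Over fields of characteristic $0$, the size in Theorem~\ref{thm:rps} is optimal up to a factor $O(n^{3/2})$, by the following bound.

\begin{proposition}
Let $n\geq2$ and $k=\lfloor(n-1)/2\rfloor$. A faithful representation $\rho$ of $\rps_n$ by $m\times m$ matrices over a field has $m\geq\binom{n-1}{k}$.
\end{proposition}

\begin{proof}
Let $\ell(w)$ be the number of columns of $\tab(w)$, and let $z=12\cdots(k+1)\in[n-1]^*$. Inserting $z$ into any tableau puts each of its letters $a$ in column $a$, so $\ell(wz)=\max(\ell(w),k+1)$. By Lemma~\ref{lem:rps}, the letter $n$ does not affect where smaller letters go. Hence, for $w\in[n-1]^*$, the tableaux of $wnz$ and $wzn$ can differ only in which column contains $n$. These columns are $\ell(w)+1$ and $\ell(wz)+1$ respectively, so
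\[
wnz\equiv wzn\iff\ell(w)>k.
\]

List the $N=\binom{n-1}{k}$ strictly increasing words of length $k$ over $[n-1]$ as $p_1,\dots,p_N$, in weakly increasing order of the sum of their letters. We have $\ell(p_ip_i)=k$, since each letter of the second factor goes below its earlier copy. The letters of $p_j$ always go to strictly increasing columns. So if $\ell(p_ip_j)=k$, then each letter of $p_j$ is at most the corresponding letter of $p_i$, which is impossible for $i<j$.

Put $A_i=\rho(p_i)$ and $B_j=\rho(p_jnz)-\rho(p_jzn)$. Then $A_iB_i\neq0$, while $A_iB_j=0$ for $i<j$. Choose a row $u_i$ of $A_i$ and a column $v_i$ of $B_i$ with $u_iv_i\neq0$. The $N\times N$ matrix $(u_iv_j)$ is triangular with non-zero diagonal entries, and has rank at most $m$. Thus $m\geq N$.
\end{proof}

\begin{thebibliography}{HNT08}

\bibitem[BR]{BR} J.~Berstel and C.~Reutenauer, \emph{Noncommutative Rational Series with Applications}, Cambridge University Press, 2011.

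\bibitem[CJKM]{CJKM} A.~J. Cain, M.~Johnson, M.~Kambites and A.~Malheiro, Representations and identities of plactic-like monoids, \emph{J. Algebra} 606 (2022), 819--850. References are to the version arXiv:2107.04492.

\bibitem[CM]{CM} A.~J. Cain and A.~Malheiro, Identities in plactic, hypoplactic, sylvester, Baxter, and related monoids, \emph{Electron. J. Combin.} 25(3) (2018), P3.30.

\bibitem[CMR]{CMR} A.~J. Cain, A.~Malheiro and D.~Ribeiro, Identities and bases in the sylvester and Baxter monoids, arXiv:2106.00733.

\bibitem[CMS]{CMS} A.~J. Cain, A.~Malheiro and F.~M. Silva, The monoids of the patience sorting algorithm, arXiv:1706.06884.

\bibitem[DJK]{DJK} L.~Daviaud, M.~Johnson and M.~Kambites, Identities in upper triangular tropical matrix semigroups and the bicyclic monoid, \emph{J. Algebra} 501 (2018), 503--525.

\bibitem[Gir]{Gir} S.~Giraudo, Algebraic and combinatorial structures on pairs of twin binary trees, \emph{J. Algebra} 360 (2012), 115--157.

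\bibitem[HZL]{HZL} B.~B. Han, W.~T. Zhang and Y.~F. Luo, Representations and identities of involution plactic-like monoids arising from the meet of the stalactic congruence and its dual, arXiv:2603.17473.

\bibitem[HZLZ]{HZLZ} B.~B. Han, W.~T. Zhang, Y.~F. Luo and J.~X. Zhao, Representations and identities of hypoplactic monoids with involution, arXiv:2301.12449.

\bibitem[HNT05]{HNT05} F.~Hivert, J.-C. Novelli and J.-Y. Thibon, The algebra of binary search trees, \emph{Theoret. Comput. Sci.} 339 (2005), 129--165.

\bibitem[HNT08]{HNT08} F.~Hivert, J.-C. Novelli and J.-Y. Thibon, Commutative combinatorial Hopf algebras, \emph{J. Algebraic Combin.} 28 (2008), 65--95.

\bibitem[JK]{JK} M.~Johnson and M.~Kambites, Tropical representations and identities of plactic monoids, \emph{Trans. Amer. Math. Soc.} 374 (2021), 4423--4447.

\bibitem[Knu]{Knu} D.~E. Knuth, \emph{The Art of Computer Programming}, Vol.~1, 3rd ed., Addison-Wesley, 1997.

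\bibitem[KT]{KT} D.~Krob and J.-Y. Thibon, Noncommutative symmetric functions IV: Quantum linear groups and Hecke algebras at $q=0$, \emph{J. Algebraic Combin.} 6 (1997), 339--376.

\bibitem[Nov]{Nov} J.-C. Novelli, On the hypoplactic monoid, \emph{Discrete Math.} 217 (2000), 315--336.

\bibitem[Pri]{Pri} J.-B. Priez, Lattice of combinatorial Hopf algebras: binary trees with multiplicities, \emph{Proceedings of FPSAC 2013}, Discrete Math. Theor. Comput. Sci. Proc., 2013.

\end{thebibliography}

\end{document}
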